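\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Quasi-analytic counterexamples]{Quasi-analytic counterexamples to the intermediate entropy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Katok's intermediate entropy conjecture fails in every Denjoy--Carleman class larger than the real-analytic class. This includes quasi-analytic classes, which contain no bump functions. In each such class and on each closed manifold of dimension at least three, every shift space is an isolated invariant set of a diffeomorphism with only finitely many other chain recurrent points. In every dimension at least four we also find diffeomorphisms of the given class with exactly two ergodic measures, both of the same positive entropy. The main tool is a theorem extending analytic deformations of a diffeomorphism from a neighbourhood of an invariant set to the whole manifold.
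\end{abstract}
\maketitle

A homeomorphism $T$ of a compact metric space has the \emph{intermediate entropy property} if every number in $[0,h_{\text{top}}(T))$ is the entropy of an ergodic $T$-invariant measure. Katok established this property for $C^{1+\alpha}$ diffeomorphisms of compact surfaces (\cite{Katok}, see also \cite[Theorem S.5.9]{KH}) and conjectured that it holds in every dimension. It was later verified for some skew products \cite{Sun}, ergodic toral automorphisms \cite{QS} and some partially hyperbolic diffeomorphisms \cite{Ures}, among others.

With this conjecture in view, Konieczny, Kupsa and Kwietniak \cite{KKK} proved the property for all hereditary shifts. They also deduced from a theorem of Downarowicz and Serafin \cite{DS} that general shift spaces violate it in many ways. So the conjecture predicts that regularity prevents a diffeomorphism from behaving like an arbitrary shift space. How much regularity does this take?

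Lin and Tian \cite{LT} recently showed that $C^\infty$ is not enough. They embed a shift space in a horseshoe and add a transverse drift, whose speed is a smooth function vanishing exactly on the embedded shift. The resulting map is then cut off to the identity outside a solid torus. The construction depends on bump functions and on functions with a prescribed zero set. Neither is available in a \emph{quasi-analytic} class, that is, a class in which a map on a connected manifold is determined by its Taylor series at one point.

Our main result is that no Denjoy--Carleman condition weaker than analyticity is enough. Let $w_k$ increase to infinity, as slowly as we please. We say that a map is of class $C^w$ if its derivatives of order $k$ are locally bounded by
\[
C^{k+1}\,k!\,w_k^{\,k}.
\]
Without the last factor this would be the definition of a real-analytic map. Already for $w_k=\log(k+3)$ the class is quasi-analytic. We prove that on every closed connected analytic manifold of dimension at least three, every shift space is an isolated invariant set of a $C^w$ diffeomorphism whose remaining chain recurrent points are finitely many fixed points (Theorem \ref{thm:main}). In particular, for every $h>0$ the three-sphere carries a $C^w$ diffeomorphism with exactly three ergodic measures, of entropies $0$, $0$ and $h$ (Corollary \ref{cor:gap}). By Katok's theorem the dimension cannot be lowered.

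These examples, like those of \cite{LT}, still have measures of zero entropy. With one more dimension we can remove them (Theorem \ref{thm:double}). We obtain $C^w$ diffeomorphisms of positive topological entropy for which \emph{no} smaller value is the entropy of an invariant measure (Corollary \ref{cor:two}). It also follows that the sets of entropies of ergodic measures are the same for $C^w$ diffeomorphisms, for $C^\infty$ diffeomorphisms and for shift spaces (Corollary \ref{cor:spectra}).

The proof starts with an analytic diffeomorphism having a horseshoe with a neutral direction, and removes finitely many words at a time. Near the horseshoe this is easy. The horseshoe is totally disconnected, so a drift which acts near one cylinder and vanishes near the others is analytic. The difficulty is that such a drift has no analytic continuation to the manifold. We show that it has one after a change of coordinates (Theorem \ref{thm:extension}).

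The reason is easiest to see for functions. A function analytic near the intersection of two compact sets $C_1$ and $C_2$ is a sum $u_1+u_2$, with $u_i$ analytic near $C_i$. This sum is cohomologous to $u_1+u_2\circ f$, which is analytic near $C_1\cap f^{-1}(C_2)$. Repeating the operation, we can use the dynamics to enlarge the domain of analyticity. The radius of convergence may shrink each time we remove words, and the factor $w_k^k$ pays for this loss.

Several ingredients come from earlier work. Selecting a shift space inside a horseshoe by a drift is the idea of \cite{LT}. Gluing combined with the Morrey--Grauert theorem was used to construct analytic flows by G.~and K.~Kuperberg \cite{KK}, and deformations of analytic structures were used by Berger \cite{Berger} to construct pseudo-rotations. We pass to the limit in the manner of Anosov and Katok \cite{AK}, and Theorem \ref{thm:double} uses the mirror symmetry of Wilson's plug \cite{Wilson}. A standard rigidity property of real-analytic manifolds is proved in Appendix \ref{sec:appendix} in the form we need.

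\section{Definitions}\label{sec:definitions}

Throughout, $T$ denotes a homeomorphism of a compact metric space. A set $Z$ is \emph{invariant} if $T(Z)=Z$. A compact invariant set is \emph{isolated} if it is the largest invariant subset of one of its neighbourhoods. All measures are Borel probability measures, and $\E(T)$ is the set of entropies of ergodic $T$-invariant measures. A \emph{shift space} is a nonempty closed invariant subset $X$ of a two-sided full shift over a finite alphabet. We write $\E(X)$ for the set of entropies of its ergodic measures.

Let $\CR(T)$ be the chain recurrent set of $T$. We use the following classical facts (see \cite{Robinson}).
\begin{enumerate}
\item[(C1)] The set $\CR(T)$ contains all $\alpha$- and $\omega$-limit sets and carries all invariant measures. It is the chain recurrent set of $T|_{\CR(T)}$.
\item[(C2)] There is a continuous function $L$ with $L\circ T>L$ outside $\CR(T)$, which is constant on each chain class and takes different values on different classes.
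\item[(C3)] If a diffeomorphism of a closed manifold has a hyperbolic chain recurrent set, then so does every sufficiently $C^1$-close diffeomorphism, and the two maps are conjugate on these sets.
\end{enumerate}

\emph{Analytic} always means real-analytic. Manifolds are analytic, Hausdorff and second countable. An \emph{analytic family} $(f_\eps)$ is an analytic map $(x,\eps)\mapsto f_\eps(x)$, where $\eps$ runs over an interval around $0$. We shrink this interval without notice. By Grauert's theorem \cite{Grauert}, every manifold has a proper analytic embedding into some $\R^m$. This has three well known consequences.
\begin{enumerate}
\item[(G1)] Every manifold has an analytic Riemannian metric. On a closed manifold, smooth functions and smooth (possibly time-dependent) vector fields can be approximated in each $C^r$ topology by analytic ones.
\item[(G2)] A closed analytic submanifold is an analytic retract of one of its neighbourhoods.
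\item[(G3)] If $p$ is a proper analytic submersion onto an interval around $0$, then over a smaller interval $I$ it is analytically isomorphic to the projection $p^{-1}(0)\times I\to I$, by a map which is the identity on $p^{-1}(0)$.
\end{enumerate}
The retraction $r$ in (G2) is the nearest point projection, and the isomorphism in (G3) is $(r,p)$.

A \emph{weight} is a nondecreasing unbounded sequence $w=(w_k)_{k\ge0}$ with $w_0\ge 1$. By monotonicity and the Fa\`a di Bruno formula, composition with analytic maps preserves the class $C^w$ defined above. Hence the class makes sense on manifolds. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander}, it is quasi-analytic exactly when $\sum_{k\ge1} 1/(kw_k)=\infty$. The Denjoy--Carleman class given by the bounds $C^{k+1}k!\,m_k$, where $(m_k)$ is logarithmically convex and $1=m_0\le m_1$, is either the analytic class or $C^w$ with $w_k=m_k^{1/k}$.

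Let $M\subset\R^m$ be a closed manifold. Fix finitely many analytic parametrizations $\chi_i$, defined near the closed unit ball $\mathbb B$, such that the sets $\chi_i(\Int\mathbb B)$ cover $M$. For a smooth map $u\colon M\to\R^m$ put
\[
\|u\|_w=\max_i\ \sup_{k\ge0}\ \max_{|\alpha|=k}\ \max_{\mathbb B}\ \frac{|\partial^\alpha(u\circ\chi_i)|}{k!\,w_k^{\,k}}.
\]
Let $\Diff^w(M)$ be the set of smooth diffeomorphisms $f$ for which $\|f\|_w$ and $\|f^{-1}\|_w$ are finite. Its elements and their inverses are of class $C^w$. The metric
\[
d_w(f,g)=\|f-g\|_w+\|f^{-1}-g^{-1}\|_w
\]
on $\Diff^w(M)$ is complete, and convergence in $d_w$ implies $C^\infty$ convergence. The assumption $w_k\to\infty$ is used only in the next lemma.

\begin{lem}\label{lem:continuity}
If $(f_\eps)$ is an analytic family of diffeomorphisms of a closed manifold $M$, then $f_\eps\in\Diff^w(M)$ and $d_w(f_\eps,f_0)\to0$ as $\eps\to0$.
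\end{lem}
\begin{proof}
By Cauchy's estimates, the derivatives of order $k$ of $f_\eps\circ\chi_i$ and of $\partial_\eps f_\eps\circ\chi_i$ are bounded on $\mathbb B$ by $C^{k+1}k!$, locally uniformly in $\eps$. Since $\sup_k C^{k+1}/w_k^k<\infty$, we get $\|f_\eps\|_w<\infty$ and $\|f_\eps-f_0\|_w=O(|\eps|)$. The same applies to the analytic family $(f_\eps^{-1})$.
\end{proof}

A \emph{trapping pair} for a diffeomorphism $f$ of $M$ is a pair $(P,Q)$ of disjoint compact sets with
\[
f(P)\subset\Int P,\qquad f^{-1}(Q)\subset\Int Q.
\]
Once such a pair is fixed, we denote by $A(f)$, $R(f)$ and $K(f)$ the largest invariant subsets of $P$, $Q$ and $M\setminus\Int(P\cup Q)$, respectively. Let $\Lambda(f)$ be their union. These three sets are compact, and
\[
A(f)\subset\Int P,\qquad R(f)\subset\Int Q,\qquad K(f)\cap(P\cup Q)=\emptyset.
\]
An orbit outside $\Lambda(f)$ enters $P$ or leaves $Q$, hence $\CR(f)\subset\Lambda(f)$. If $g$ is uniformly close to $f$, then $(P,Q)$ is a trapping pair for $g$. By compactness the three sets are also \emph{upper semicontinuous}: for $g$ close enough to $f$, the sets $A(g)$, $R(g)$, $K(g)$ lie in any prescribed neighbourhoods of $A(f)$, $R(f)$, $K(f)$.

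\section{Deformations and analytic extension}\label{sec:extension}

Let $N$ be a manifold. For $x\in N$ consider the germs at $(x,0)$ of analytic maps $(y,\eps)\mapsto(\gamma_\eps(y),\eps)$ from $N\times\R$ to itself with $\gamma_0=\id$. They form a group under composition, and these groups are the stalks of a sheaf $\G$ on $N$. For $E\subset N$ we write $\G(E)$ for the group of its sections over $E$. A section is represented by one analytic map on a neighbourhood of $E\times\{0\}$. Sections over two closed sets which agree over the intersection define a section over the union.

We denote composition by juxtaposition, and identify a map which does not depend on $\eps$ with its product with $\id_\R$. The following lemma says that real-analytic manifolds have no nontrivial deformations. Its proof is in Appendix \ref{sec:appendix}.

\begin{lem}\label{lem:cocycle}
Let $U_1,\dots,U_q$ be open sets covering a compact set $C\subset N$. Let $\gamma_{ij}\in\G(U_i\cap U_j)$ satisfy $\gamma_{ij}\gamma_{jl}=\gamma_{il}$ over $U_i\cap U_j\cap U_l$. Then there are an open set $V\supset C$ and $\alpha_i\in\G(U_i\cap V)$ such that $\gamma_{ij}=\alpha_i^{-1}\alpha_j$ over $U_i\cap U_j\cap V$.
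\end{lem}

\begin{cor}\label{cor:factor}
If $C_1,C_2\subset N$ are compact, then every $\gamma\in\G(C_1\cap C_2)$ can be written as $\gamma=\alpha\beta$ with $\alpha\in\G(C_1)$ and $\beta\in\G(C_2)$.
\end{cor}
\begin{proof}
Choose open sets $U_i\supset C_i$ so small that $\gamma$ is defined over $U_1\cap U_2$. Apply Lemma \ref{lem:cocycle} with $C=C_1\cup C_2$ and $\gamma_{12}=\gamma$.
\end{proof}

For the rest of this section $f$ is an analytic diffeomorphism of a closed manifold $M$. A \emph{deformation of $f$ over $E$} is a germ $F=f\gamma$ with $\gamma\in\G(E)$. Thus it is an analytic family $(F_\eps)$ defined near $E$ with $F_0=f$. A deformation over $M$ is an analytic family of diffeomorphisms of $M$. Two deformations $F$ and $F'$ are \emph{conjugate along} a compact invariant set $K$ if both are defined over $K$ and $\theta F=F'\theta$ over $K$ for some $\theta\in\G(K)$.

Our first lemma moves the domain of a deformation.

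\begin{lem}\label{lem:move}
Let $C_1$ and $C_2$ be compact sets containing a compact invariant set $K$, and let $i,j\in\Z$. Every deformation of $f$ over $C_1\cap C_2$ is conjugate along $K$ to a deformation over $f^i(C_1)\cap f^j(C_2)$.
\end{lem}
\begin{proof}
By symmetry and induction we may assume that $i=0$ and $j=\pm1$. Let $F$ be the given deformation. By Corollary \ref{cor:factor} we have $F=f\alpha\beta$ with $\alpha\in\G(C_1)$ and $\beta\in\G(C_2)$. Then $F'=\beta f\alpha$ is a deformation over $C_1\cap f^{-1}(C_2)$, and $\beta F=F'\beta$ over $K$.

For $j=1$ we factor in the other order, $F=f\beta\alpha$, with new $\alpha\in\G(C_1)$ and $\beta\in\G(C_2)$. Put $\beta'=f\beta f^{-1}\in\G(f(C_2))$, so that $F=\beta'f\alpha$. Then $F''=f\alpha\beta'$ is a deformation over $C_1\cap f(C_2)$, and $F\beta'=\beta'F''$ over $K$.
\end{proof}

The second lemma shows that deformations are trivial where the orbits form a closed manifold.

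\begin{lem}\label{lem:wandering}
Let $B\subset M$ be an open invariant set on which $f$ generates a free and proper action of $\Z$ with compact quotient. Let $O\subset B$ be open, and assume that $\{k\in\Z: f^k(x)\in O\}$ is a nonempty interval for every $x\in B$. Then for every deformation $F$ of $f$ over $O$ there is $\theta\in\G(O)$ with $F\theta=\theta f$ over $O\cap f^{-1}(O)$.
\end{lem}
\begin{proof}
The quotient $S=B/f$ is a closed manifold, and the projection $\pi\colon O\to S$ is a surjective local diffeomorphism. If $x$ and $f^k(x)$ lie in $O$, then so does the orbit segment between them, and hence the germ of $F^k$ at $(x,0)$ is defined.

Cover $S$ by finitely many open sets $U_i$ with analytic sections $s_i\colon U_i\to O$ of $\pi$. On $U_i\cap U_j$ we have $s_i=f^{k_{ij}}s_j$, where the integer $k_{ij}$ is locally constant and $k_{ij}+k_{jl}=k_{il}$. Define $\gamma_{ij}\in\G(U_i\cap U_j)$ by
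\[
s_i\gamma_{ij}=F^{k_{ij}}s_j.
\]
Then $\gamma_{ij}\gamma_{jl}=\gamma_{il}$. By Lemma \ref{lem:cocycle} we have $\gamma_{ij}=\alpha_i^{-1}\alpha_j$ with $\alpha_i\in\G(U_i)$.

Given $x\in O$, choose $i$ with $\pi(x)\in U_i$ and write $x=f^k(s_i(\pi(x)))$. Let the germ of $\theta$ at $x$ be $F^ks_i\alpha_i^{-1}\pi$. It does not depend on $i$, because
\[
F^{k+k_{ij}}s_j\alpha_j^{-1}=F^ks_i\gamma_{ij}\alpha_j^{-1}=F^ks_i\alpha_i^{-1}.
\]
Hence $\theta\in\G(O)$. Replacing $x$ by $f(x)$ increases $k$ by one. Since $\pi f=\pi$, we get $\theta f=F\theta$.
\end{proof}

\begin{thm}\label{thm:extension}
Let $(P,Q)$ be a trapping pair for an analytic diffeomorphism $f$ of a closed manifold $M$, and let $F$ be a deformation of $f$ over $K(f)$. There is a deformation of $f$ over $M$ which is conjugate to $F$ along $K(f)$, and to the constant deformation $f$ along $A(f)\cup R(f)$.
\end{thm}
\begin{proof}
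The compact sets
\[
D_k=f^k(M\setminus\Int Q)\cap f^{-k}(M\setminus\Int P),\qquad k\in\Z,
\]
decrease to $K(f)$ as $k\to\infty$. Hence $F$ is defined over some $D_k$. By Lemma \ref{lem:move} we may replace $F$ by a conjugate deformation defined over
\[
D_{-2}=M\setminus\bigl(\Int f^2(P)\cup\Int f^{-2}(Q)\bigr).
\]
It remains to fill in the two missing pieces.

Consider the open invariant set $B=\bigcup_{k\in\Z}f^k(\Int P)\setminus A(f)$. The function $n(x)=\max\{k: x\in f^k(P)\}$ is finite and locally bounded on $B$, and $n\circ f=n+1$. So the action of $\Z$ on $B$ is free and proper. Its quotient is compact, because every orbit in $B$ meets the compact set $E_P=P\setminus\Int f(P)$. The open set
\[
O_P=\Int f^{-1}(P)\setminus f^2(P)
\]
satisfies the assumption of Lemma \ref{lem:wandering}, and $E_P\subset O_P\subset D_{-2}$. After reversing time, the same holds for $E_Q=Q\setminus\Int f^{-1}(Q)$ and $O_Q=\Int f(Q)\setminus f^{-2}(Q)$. The sets $E_P$ and $E_Q$ are disjoint, so two applications of Lemma \ref{lem:wandering} give $\theta\in\G(E_P\cup E_Q)$ such that
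\begin{equation}\label{eq:overlap}
F\theta=\theta f\quad\text{at $x$, whenever $\{x,f(x)\}\subset E_P$ or $\{x,f(x)\}\subset E_Q$.}
\end{equation}

The compact sets $C_1=M\setminus(\Int f(P)\cup\Int f^{-1}(Q))$ and $C_2=P\cup Q$ intersect in $E_P\cup E_Q$. By Corollary \ref{cor:factor}, $\theta=\alpha^{-1}\beta$ with $\alpha\in\G(C_1)$ and $\beta\in\G(C_2)$. Define
\[
G=\begin{cases}
\alpha F\alpha^{-1}&\text{over } M_1=M\setminus(\Int P\cup\Int f^{-1}(Q)),\\
\beta f\beta^{-1}&\text{over } M_2=P\cup f^{-1}(Q).
\end{cases}
\]
Both expressions make sense, since $M_1\subset D_{-2}$ and $M_i\cup f(M_i)\subset C_i$ for $i=1,2$. The closed sets $M_1$ and $M_2$ cover $M$. A point $x$ of their intersection lies in $\partial P$ or in $\partial f^{-1}(Q)$. In the first case $\{x,f(x)\}\subset E_P$, and in the second $\{x,f(x)\}\subset E_Q$. By \eqref{eq:overlap} the two expressions have the same germ at $x$. Therefore $G$ is a deformation over $M$. As $K(f)\subset M_1$ and $A(f)\cup R(f)\subset M_2$, the required conjugacies are $\alpha$ and $\beta$.
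\end{proof}

\section{Realization of shift spaces}\label{sec:main}

The proof of the main theorem needs three lemmas. They provide the inductive step, the starting point and the passage to the limit.

Call a compact invariant set $K$ of an analytic diffeomorphism $f$ \emph{fragile} if there is an analytic function $t$ defined near $K$ such that
\[
t=0\ \text{ and }\ dt\ne0\ \text{ on }K,\qquad t\circ f\ge t\ \text{ near }K.
\]
Fragility passes to compact invariant subsets, and it is preserved by analytic conjugacies defined near $K$.

\begin{lem}\label{lem:prune}
Let $(P,Q)$ be a trapping pair for an analytic diffeomorphism $f$ of a closed manifold $M$, and assume that $K(f)$ is fragile. Let $E$ be a relatively open and closed subset of $K(f)$, and let $K'$ be the set of points of $K(f)$ whose orbits avoid $E$. There are an analytic family $(f_\eps)$ of diffeomorphisms of $M$ with $f_0=f$, and an analytic family $(\theta_\eps)$ of embeddings into $M$ of a neighbourhood of $\Lambda(f)$ with $\theta_0=\id$, such that for all small $\eps>0$:
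\begin{enumerate}[(i)]
\item $f_\eps\theta_\eps=\theta_\eps f$ on a neighbourhood of $A(f)\cup K'\cup R(f)$ independent of $\eps$;
\item $A(f_\eps)=\theta_\eps(A(f))$, $R(f_\eps)=\theta_\eps(R(f))$ and $K(f_\eps)=\theta_\eps(K')$.
\end{enumerate}
In particular, $K(f_\eps)$ is fragile.
\end{lem}
\begin{proof}
Let $t$ be as in the definition of fragility, and let $\xi_s$ be its local gradient flow for an analytic metric. Choose pairwise disjoint compact neighbourhoods $U_A\subset P$ of $A(f)$, $U_R\subset Q$ of $R(f)$, and $U_E,U_0\subset M\setminus(P\cup Q)$ of $E$ and $K(f)\setminus E$. Let $U$ be their union. We take them so small that $dt\ne0$ and $t\circ f\ge t$ near $U_E\cup U_0$. Put
\[
F_\eps=f\xi_\eps\ \text{ near }U_E,\qquad F_\eps=f\ \text{ near }U_A\cup U_0\cup U_R.
\]
For each small $\eps>0$ the function $t\circ F_\eps-t$ is nonnegative on $U_0$ and has a positive lower bound on $U_E$.

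By Theorem \ref{thm:extension}, after shrinking the four neighbourhoods we find families $(f_\eps)$ and $(\theta_\eps)$ such that $f_\eps\theta_\eps=\theta_\eps F_\eps$ on $U$, and $\theta_\eps$ is an embedding of an open set containing $U\cup F_\eps(U)$. This proves (i). For small $\eps$, the invariant sets $\theta_\eps(A(f))$, $\theta_\eps(R(f))$ and $\theta_\eps(K')$ lie in $P$, $Q$ and $M\setminus(P\cup Q)$, respectively. This gives the inclusions $\supset$ in (ii).

For small $\eps$ the set $\theta_\eps(U_E\cup U_0)$ contains a fixed neighbourhood of $K(f)$, and hence contains $K(f_\eps)$ by upper semicontinuity. Thus every orbit in $K(f_\eps)$ has the form $(\theta_\eps(x_k))_{k\in\Z}$ with $x_k\in U_E\cup U_0$. Since $\theta_\eps$ is injective, $x_{k+1}=F_\eps(x_k)$. The sequence $t(x_k)$ is bounded and nondecreasing, so $x_k\in U_E$ for only finitely many $k$. Consequently the accumulation points of $(x_k)$ as $k\to\pm\infty$ form an $f$-invariant subset of $U_0$. This set lies in $K(f)$, so $t(x_k)\to0$ in both directions. By monotonicity $t(x_k)=0$ for all $k$. Hence no $x_k$ is in $U_E$, and $(x_k)$ is an $f$-orbit in $K'$.

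In the same way an orbit in $A(f_\eps)$ is the image under $\theta_\eps$ of an $f$-orbit in $U_A$, and the latter lies in $A(f)$. The case of $R(f_\eps)$ is identical.
\end{proof}

\begin{lem}\label{lem:start}
Let $M$ be a closed connected manifold of dimension at least three, and let $j\ge1$. There is an analytic diffeomorphism $f$ of $M$, isotopic to the identity, with a trapping pair such that:
\begin{enumerate}[(i)]
\item $K(f)$ is fragile and conjugate to the full shift on $2^j$ symbols;
\item $\CR(f)\setminus K(f)$ is a nonempty finite set of fixed points;
\item for every $x\in K(f)$, uncountably many points outside $K(f)$ are forward asymptotic to $x$.
\end{enumerate}
If $M$ is a sphere, we can arrange that $A(f)$ is a single hyperbolic sink and $R(f)$ is a single hyperbolic source.
\end{lem}
\begin{proof}
Every sphere of dimension at least two has a smooth diffeomorphism $b$, isotopic to the identity, whose chain recurrent set is hyperbolic and consists of finitely many fixed points and a horseshoe conjugate to the full shift on $2^j$ symbols. On $S^2$ we take the $j$th power of Smale's horseshoe map. To pass from $S^k$ to $S^{k+1}$, extend $b$ from the equator by applying the isotopy on the parallels, using $b$ near the equator and the identity near the poles. Then compose with the time-one map of the gradient flow of $-z^2$, where $z$ is the height. This adds two sources to the chain recurrent set.

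Choose an analytic Morse function $t$ on $M$ whose minimum is attained at one point. Add a constant to make the minimum negative and very close to $0$. Then $\Sigma=t^{-1}(0)$ is a regular level diffeomorphic to a sphere, and we regard $b$ as a map of $\Sigma$. Take a time-dependent vector field on $\Sigma$ with time-one map $b$, divide it by $|\nabla t|^2$, and extend it smoothly to $M$. Let $u_s$, $0\le s\le1$, be a close analytic approximation of this extension. Let $\Phi$ be the time-one map of the analytic vector field
\[
|\nabla t|^2u_s-\langle u_s,\nabla t\rangle\nabla t.
\]
Then $t\circ\Phi=t$, and $\Phi|_\Sigma$ is $C^1$-close to $b$. Moreover $\Phi$ fixes each point of the critical set $\Crit(t)$, with derivative equal to the identity.

Let $\Psi$ be the time-one map of $t^2\nabla t$, and put $f=\Phi\Psi$. We have $t\circ f\ge t$, with equality exactly on $\Sigma\cup\Crit(t)$. Since $t$ takes finitely many values on this set, it contains $\CR(f)$. By (C1) and (C3), $\CR(f)$ consists of a horseshoe $H\subset\Sigma$, finitely many fixed points in $\Sigma$, and the points of $\Crit(t)$, which are hyperbolic fixed points. The function $t$ shows that $H$ and the fixed points in $\Sigma$ are fragile. Each point of $H$ has arbitrarily small local stable discs in $\Sigma$, and each such disc contains uncountably many points outside $H$.

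Every chain class $C$ of $f$ equals $K(f)$ for some trapping pair. Indeed, let $L$ be as in (C2), choose $a<L(C)<a'$ so that no other class has its value in $[a,a']$, and take $P=\{L\ge a'\}$ and $Q=\{L\le a\}$.

Apply this observation to a fixed point $p\in\Sigma$, and use Lemma \ref{lem:prune} with $E=\{p\}$. We get $K(f_\eps)=\emptyset$, so $\CR(f_\eps)=\theta_\eps(\CR(f)\setminus\{p\})$ by (C1). Near the surviving classes $f_\eps$ is analytically conjugate to $f$, so they keep the properties listed above. In this way we remove the fixed points of $\Sigma$ one at a time. Keep the names $f$ and $H$ for the resulting map and its horseshoe. A trapping pair with $K(f)=H$ now satisfies (i)--(iii).

If $M$ is a sphere, we choose $t$ with two critical points. The remaining fixed points are a sink and a source, and we let $P$ and $Q$ be small adapted balls around them. An orbit avoiding both balls has its limit sets in $H$. It is therefore chain recurrent and lies in $H$.
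\end{proof}

Let $T$ be a homeomorphism of a compact metric space $Z_0$, let $Z_0\supset Z_1\supset\cdots$ be nonempty compact invariant sets, and put $Z=\bigcap_n Z_n$. A \emph{model} of $Z_n$ on a closed manifold $M$ is a pair $(g,\kappa)$, where $g$ is an analytic diffeomorphism of $M$ and $\kappa\colon Z_n\to M$ is a continuous injection with $g\kappa=\kappa T$.

For each $n\ge0$ let $\A_n$ be a set of models of $Z_n$. We call the sequence $(\A_n)$ a \emph{tower} if it has the following property. For every $(g,\kappa)\in\A_n$ there are an analytic family $(g_\eps)$ with $g_0=g$ and maps $\kappa_\eps$ such that $(g_\eps,\kappa_\eps)\in\A_{n+1}$ for small $\eps>0$, and $\kappa_\eps\to\kappa|_{Z_{n+1}}$ uniformly as $\eps\to0^+$.

\begin{lem}\label{lem:limit}
Let $w$ be a weight, let $(\A_n)$ be a tower, and let $(f_0,\iota_0)\in\A_0$. There are $f\in\Diff^w(M)$ and a continuous injection $\iota\colon Z\to M$, as close as we wish to $f_0$ and $\iota_0|_Z$, such that $f\iota=\iota T$ and the following hold.
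\begin{enumerate}[(a)]
\item Suppose that a given pair $(P,Q)$ is trapping for $g$ and that $\Lambda(g)=\kappa(Z_n)$, for all $n$ and all $(g,\kappa)\in\A_n$. Then $(P,Q)$ is trapping for $f$ and $\Lambda(f)\subset\iota(Z)$.
\item Suppose that $\kappa(Z_n)$ carries every $g$-invariant measure, for all $n$ and all $(g,\kappa)\in\A_n$. Then $\iota(Z)$ carries every $f$-invariant measure.
\end{enumerate}
\end{lem}
\begin{proof}
We write $d$ for the metrics on $Z_0$ and $M$. Suppose that $(f_n,\iota_n)\in\A_n$ has been chosen, and let $O_n$ be the open $2^{-n}$-neighbourhood of $\iota_n(Z_n)$. Choose $r_n>0$, with $r_n\le r_{n-1}/2$ if $n\ge1$, such that
\begin{equation}\label{eq:injective}
d(z,z')\ge\tfrac1{n+1}\quad\Longrightarrow\quad d(\iota_n(z),\iota_n(z'))\ge3r_n\qquad(z,z'\in Z_n).
\end{equation}
We also impose a condition on all $g$ with $d_w(g,f_n)\le r_n$. In case (a) we require that $(P,Q)$ be trapping for $g$ and that $\Lambda(g)\subset O_n$. This holds for small $r_n$ by upper semicontinuity. In case (b) we require that $\mu(O_n)>1-2^{-n}$ for all $g$-invariant $\mu$. This holds for small $r_n$ because $O_n$ is open and every weak$^*$ limit of $g$-invariant measures, as $g\to f_n$, is $f_n$-invariant.

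By Lemma \ref{lem:continuity} there is $(f_{n+1},\iota_{n+1})\in\A_{n+1}$ with
\[
d_w(f_{n+1},f_n)<r_n/2,\qquad \sup_{z\in Z_{n+1}}d(\iota_{n+1}(z),\iota_n(z))<r_n/2.
\]
The sequences $f_n$ and $\iota_n|_Z$ converge to limits $f\in\Diff^w(M)$ and $\iota$, which are within $r_n$ of the $n$th terms. We can take $r_0$ as small as we like. Clearly $f\iota=\iota T$, and $\iota$ is injective by \eqref{eq:injective}.

Let $y$ belong to infinitely many $O_n$. For these $n$ choose $z_n\in Z_n$ with $d(y,\iota_n(z_n))<2^{-n}$. A subsequence of $(z_n)$ converges to some $z\in Z$. For $m\le n$ we have $d(\iota_n(z_n),\iota_m(z_n))\le r_m$. Letting $n\to\infty$ gives $d(y,\iota_m(z))\le r_m$ for every $m$, so $y=\iota(z)$. This proves (a). Together with the Borel--Cantelli lemma it also proves (b).
\end{proof}

\begin{thm}\label{thm:main}
Let $w$ be a weight, let $M$ be a closed connected manifold of dimension at least three, and let $X$ be a shift space. There is $f\in\Diff^w(M)$, isotopic to the identity, with an isolated invariant set $K$ such that $f|_K$ is topologically conjugate to $X$ and $\CR(f)\setminus K$ is a nonempty finite set of fixed points. If $M$ is a sphere, this finite set can be taken to have two elements.
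\end{thm}
\begin{proof}
Regard $X$ as a subset of a full shift $X_0$ on $2^j$ symbols. Let $X_n\subset X_0$ consist of the sequences all of whose words of length $n$ occur in $X$. Then $X=\bigcap_n X_n$, and $X_{n+1}$ is the set of points of $X_n$ whose orbits avoid the open and closed set
\[
E_n=\{x\in X_n: x_0x_1\dots x_n\text{ does not occur in }X\}.
\]

Take $f_0$ and $(P,Q)$ from Lemma \ref{lem:start}, and write $A=A(f_0)$ and $R=R(f_0)$. Let $Z_n$ be the disjoint union of $A$, $X_n$ and $R$. We let $T$ act as $f_0$ on $A\cup R$ and as the shift on $X_n$. Define $\A_n$ to be the set of models $(g,\kappa)$ of $Z_n$ such that $(P,Q)$ is trapping for $g$, the set $K(g)$ is fragile, and
\[
\kappa(A)=A(g),\qquad\kappa(X_n)=K(g),\qquad\kappa(R)=R(g).
\]
The map $f_0$ gives an element $(f_0,\iota_0)$ of $\A_0$. Lemma \ref{lem:prune}, applied with $E=\kappa(E_n)$, shows that $(\A_n)$ is a tower: we take $\kappa_\eps=\theta_\eps\kappa|_{Z_{n+1}}$.

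Let $f$ and $\iota$ be given by Lemma \ref{lem:limit}. Since $\iota$ is close to $\iota_0$, the invariant sets $\iota(A)$, $\iota(R)$ and $\iota(X)$ lie in $P$, $Q$ and $M\setminus(P\cup Q)$. By part (a) of that lemma they equal $A(f)$, $R(f)$ and $K(f)$. So $K=\iota(X)$ is isolated. Finally $\CR(f)\subset\iota(Z)$, and (C1) gives $\CR(f)\setminus K=\iota(\CR(f_0)\setminus K(f_0))$. The remaining claims follow from Lemma \ref{lem:start}.
\end{proof}

By the Jewett--Krieger theorem \cite{Krieger}, every non-atomic ergodic invertible system of finite entropy is isomorphic to a uniquely ergodic shift space. Applying Theorem \ref{thm:main} to such a shift of entropy $h$ we get the following.

\begin{cor}\label{cor:gap}
For every weight $w$, every $h>0$ and every closed connected manifold $M$ of dimension at least three there is $f\in\Diff^w(M)$ with $\E(f)=\{0,h\}$. On a sphere $f$ can be chosen with exactly three ergodic measures. In particular, Katok's conjecture fails in the class $C^w$.
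\end{cor}

\section{Examples without measures of zero entropy}\label{sec:double}

We now remove the two fixed points left on the sphere. We shall need to move finitely many points by analytic diffeomorphisms.

\begin{lem}\label{lem:points}
Let $p_1,\dots,p_m$ be distinct points of a closed connected manifold $S$ of dimension at least two.
\begin{enumerate}[(i)]
\item Given analytic curves $p_i(\eps)$ with $p_i(0)=p_i$, there is an analytic family $(k_\eps)$ of diffeomorphisms of $S$ with $k_0=\id$ and $k_\eps(p_i)=p_i(\eps)$.
\item Every $m$-tuple of distinct points is the image of $(p_1,\dots,p_m)$ under an analytic diffeomorphism of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
By (G1) there are analytic vector fields $u_1,\dots,u_q$ whose values at $(p_1,\dots,p_m)$ form a basis of $\bigoplus_i T_{p_i}S$. For $s\in\R^q$ let $\Theta_s$ be the composition of their flows for the times $s_1,\dots,s_q$. The map $s\mapsto(\Theta_s(p_1),\dots,\Theta_s(p_m))$ is an analytic local diffeomorphism at $0$. This proves (i). It also shows that the group of analytic diffeomorphisms has open orbits in the connected space of $m$-tuples of distinct points, which proves (ii).
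\end{proof}

The \emph{suspension} of $T\colon Z\to Z$ is the quotient $\widehat Z$ of $Z\times\R$ by the relation $(z,s+1)\sim(T(z),s)$, with the flow given by translation of $s$. The suspension of an analytic diffeomorphism $f$ of $M$ is an analytic flow on a closed manifold, which we denote by $M_f$.

\begin{thm}\label{thm:double}
Let $w$ be a weight, let $X$ be a shift space, and let $\tau>0$ and $d\ge4$. There are a closed connected manifold $N$ of dimension $d$ and a diffeomorphism in $\Diff^w(N)$ whose invariant measures are all carried by the union of two disjoint compact invariant sets. These sets are conjugate to the time $\tau$ map and the time $-\tau$ map of the suspension $\widehat X$.
\end{thm}
\begin{proof}
Let $M=S^{d-1}$. Take $f_0$, $X_n$ and $\A_n$ as in the proof of Theorem \ref{thm:main}, with $A(f_0)$ a sink and $R(f_0)$ a source. In $Y=M_{f_0}$ these points become an attracting and a repelling hyperbolic closed orbit. Choose small closed tubular neighbourhoods $Y_+$ and $Y_-$ of these orbits whose boundaries $S_+$ and $S_-$ are transverse to the flow. By (G1) we may assume that the boundaries are analytic. Put $W=Y\setminus\Int(Y_+\cup Y_-)$. Both $W$ and $S_-$ are connected.

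By \emph{data of level $n$} we mean a model $(f,\iota)\in\A_n$, together with analytic diffeomorphisms $\psi\colon M_f\to Y$ and $g\colon S_-\to S_-$, subject to the following conditions. Here $v$ is the image under $\psi$ of the generator of the suspension flow.
\begin{enumerate}[(1)]
\item The field $v$ points strictly into $W$ along $S_-$ and strictly out of $W$ along $S_+$. The map $\psi$ sends the suspensions of $A(f)$, $R(f)$ and $K(f)$ into the interiors of $Y_+$, $Y_-$ and $W$, respectively.
\item Every forward orbit of $g$ converges to one of finitely many fixed points $p_1,\dots,p_m$. The $\omega$-limit set of each $p_i$ under the flow of $v$ lies in the image under $\psi$ of the suspension of $\iota(X)$.
\end{enumerate}
Let $K_v\subset W$ be the image of the suspension of $K(f)$. Every other orbit of $v$ converges forward or backward to one of the two closed orbits in $Y_+\cup Y_-$. So $K_v$ is the largest invariant subset of $W$. Since $Y_+$ is forward invariant, the forward orbits of the points $p_i$ never reach $S_+$.

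Data of level $0$ exist. Take $(f_0,\iota_0)$ and $\psi=\id$. By Lemma \ref{lem:start}(iii), uncountably many orbits of $v$ outside $K_v$ have their $\omega$-limit sets in the suspension of $\iota_0(X)$. They all come from the repelling closed orbit, so they cross $S_-$. Take the time-one map of the gradient flow of an analytic Morse function on $S_-$. By Lemma \ref{lem:points}(ii) we can conjugate it so that all its fixed points are among these crossing points. The result is a suitable $g$.

To any data we associate a closed connected manifold $N(v,g)$ with a flow. Take two copies of $W$, the first with the field $v$ and the second with $-v$. Identify the two copies of $S_+$ by the identity. Identify $p\in S_-$ in the second copy with $g(p)$ in the first. Flow box coordinates $S_\pm\times(-a,a)$ across the two seams make $N(v,g)$ an analytic manifold and the flow analytic.

An orbit entering the first copy at $p\in S_-$ either stays there forever or reaches $S_+$. In the latter case it retraces its path in the second copy, arrives at $p$, and enters the first copy again at $g(p)$. Now consider a forward recurrent orbit which meets a seam. By transversality it crosses the seams infinitely often, and it crosses them alternately. Hence it meets $S_-$ at a point which is recurrent for $g$. By (2) this point is one of the $p_i$, whose orbits never return, a contradiction. So all forward recurrent points lie in the two copies of $K_v$. By the Poincar\'e recurrence theorem these two sets carry all invariant measures of the time $\tau$ map.

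Let $N$ be the manifold built from our data of level $0$. Let $Z'_n$ be the disjoint union of two copies of $\widehat X_n$, with the time $\tau$ map on the first and the time $-\tau$ map on the second. Data of level $n$ give a model of $Z'_n$ on $N(v,g)$. Let $\A'_n$ be the set of models on $N$ obtained by transporting such models through analytic diffeomorphisms $N(v,g)\to N$. We have just checked the assumption of Lemma \ref{lem:limit}(b). The theorem will follow from that lemma once we show that $(\A'_n)$ is a tower.

Fix data of level $n$. Take $f_\eps$ and $\theta_\eps$ from Lemma \ref{lem:prune}, so that $(f_\eps,\iota_\eps)\in\A_{n+1}$ for small $\eps>0$, where $\iota_\eps$ is the restriction of $\theta_\eps\iota$. The manifolds $M_{f_\eps}$ are the fibres of a proper analytic submersion. By (G3), $\psi$ extends to an analytic family of diffeomorphisms $\psi_\eps\colon M_{f_\eps}\to Y$. We get an analytic family of vector fields $v_\eps$ on $Y$, and condition (1) persists for small $\eps$.

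For each $i$ choose $x_i\in M$ such that $\psi(x_i,0)$ lies on the forward orbit of $p_i$. The $\omega$-limit set of $x_i$ is contained in $\iota(X)$. So we can choose $x_i$ with its whole forward $f$-orbit in the neighbourhood from Lemma \ref{lem:prune}(i). Then the $\omega$-limit set of $\theta_\eps(x_i)$ under $f_\eps$ lies in $\iota_\eps(X)$. By the implicit function theorem, the $v_\eps$-orbit of $\psi_\eps(\theta_\eps(x_i),0)$ meets $S_-$ at a point $p_i(\eps)$ which is analytic in $\eps$ and satisfies $p_i(0)=p_i$. Take $k_\eps$ from Lemma \ref{lem:points}(i) and put $g_\eps=k_\eps gk_\eps^{-1}$. Then $g_\eps$ satisfies (2). For small $\eps>0$ we have obtained data of level $n+1$.

Finally, carry out the gluing with $\eps$ as an additional coordinate. The result is a proper analytic submersion with fibres $N(v_\eps,g_\eps)$, together with an analytic vector field tangent to the fibres. By (G3), any analytic diffeomorphism $N(v,g)\to N$ extends to an analytic family of diffeomorphisms $N(v_\eps,g_\eps)\to N$. The time $\tau$ maps thus become an analytic family on $N$. The embeddings of $Z'_{n+1}$ are compositions of maps continuous in $\eps$, so as $\eps\to0$ they converge uniformly to the restriction of the original embedding. Hence $(\A'_n)$ is a tower.
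\end{proof}

\begin{cor}\label{cor:two}
For every weight $w$, every $h>0$ and every $d\ge4$ there is a $C^w$ diffeomorphism of a closed connected $d$-manifold with exactly two ergodic measures, both of entropy $h$.
\end{cor}
\begin{proof}
Put $\tau=\sqrt2$. Let $X$ be a uniquely ergodic shift space whose measure is weakly mixing and has entropy $h/\tau$. The suspension flow $\varphi_s$ has a unique invariant measure $\hat\mu$, and its eigenfrequencies are the integers. As $\tau$ is irrational, $\hat\mu$ is ergodic for $\varphi_\tau$. If $\nu$ is $\varphi_\tau$-invariant, then $\frac1\tau\int_0^\tau(\varphi_s)_*\nu\,ds=\hat\mu$. Since $\hat\mu$ is extreme, $(\varphi_s)_*\nu=\hat\mu$ for almost every $s$, so $\nu=\hat\mu$. Thus $\varphi_\tau$ and $\varphi_{-\tau}$ are uniquely ergodic with entropy $h$, and Theorem \ref{thm:double} applies.
\end{proof}

\begin{cor}\label{cor:spectra}
Let $w$ be a weight. For a set $E\subset[0,\infty)$ the following are equivalent:
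\begin{enumerate}[(i)]
\item $E=\E(X)$ for some shift space $X$;
\item $E=\E(f)$ for some $C^w$ diffeomorphism $f$ of a closed connected $4$-manifold;
\item $E=\E(f)$ for some $C^\infty$ diffeomorphism $f$ of a closed manifold.
\end{enumerate}
Every nonempty compact set $E\subset[0,\infty)$ satisfies these conditions.
\end{cor}
\begin{proof}
The time-one map of $\widehat X$ preserves each level $X\times\{s\}$ and acts on it as the shift. So Theorem \ref{thm:double} with $\tau=1$ shows that (i) implies (ii). Clearly (ii) implies (iii).

A $C^\infty$ diffeomorphism is asymptotically $h$-expansive \cite{Buzzi}. By \cite{BFF} it is therefore a factor of a shift space, through a map which preserves the entropy of every invariant measure. Ergodic measures project to ergodic measures and have ergodic lifts. Hence (iii) implies (i).

By \cite[Theorem 1]{DS}, every bounded nonnegative affine upper semicontinuous function on a metrizable Choquet simplex is, up to affine homeomorphism, the entropy function of a shift space. For compact $E$ we apply this to the function $\nu\mapsto\int a\,d\nu(a)$ on the simplex of measures on $E$, and obtain (i).
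\end{proof}

\section{Final remarks}

Our method gives no counterexample in the analytic class itself. Each analytic diffeomorphism in the proof of Theorem \ref{thm:main} realizes a shift of finite type, and general shift spaces appear only in the limit. We have no lower bound for the size of the complex neighbourhoods of $M$ to which these diffeomorphisms extend, and Lemma \ref{lem:continuity} is false for bounded sequences $(w_k)$.

Lemma \ref{lem:move} uses the invertibility of $f$. This should be compared with a theorem of Gao and Shen \cite{GS}: for an analytic expanding circle map, the maximizing measures of an analytic function not cohomologous to a constant all have zero entropy. In that setting an analytic drift cannot select a proper subsystem of positive entropy, as it does in Lemma \ref{lem:prune}.

Herman \cite{Herman} constructed a minimal analytic diffeomorphism of positive entropy. Our examples are not minimal, and the mirror construction in Theorem \ref{thm:double} always produces at least two ergodic measures. We do not know whether a quasi-analytic diffeomorphism of positive entropy can be uniquely ergodic.

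\appendix

\section{Rigidity of real-analytic manifolds}\label{sec:appendix}

Lemma \ref{lem:cocycle} follows from Grauert's theorem by a standard argument. We use the cocycle to glue a manifold fibred over an interval, and then retract onto the central fibre.

\begin{proof}[Proof of Lemma \ref{lem:cocycle}]
Choose open sets $V_i\Subset W_i\Subset U_i$ such that $V=\bigcup_iV_i$ contains $C$. Fix a metric on $N$ and $\eta>0$ such that, for every $i$, the $3\eta$-neighbourhood of $V_i$ lies in $W_i$. Let $I$ be a small open interval around $0$. By compactness we may assume the following:
\begin{itemize}
\item each $\gamma_{ij}$ is represented near $(\overline W_i\cap\overline W_j)\times\overline I$, with $\gamma_{ii}=\id$;
\item for $\eps\in I$, the map $\gamma_{ij,\eps}$ moves points of $\overline W_i\cap\overline W_j$ by less than $\eta$;
\item $\gamma_{ij}\gamma_{jl}=\gamma_{il}$ on $(\overline W_i\cap\overline W_j\cap\overline W_l)\times I$.
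\end{itemize}

In the disjoint union of the sets $V_i\times I$, relate $(x,\eps)\in V_j\times I$ to $(y,\eps)\in V_i\times I$ if $x\in\overline W_i$ and $y=\gamma_{ij,\eps}(x)$. This relation is closed and reflexive. Points joined by at most two steps of the relation are less than $2\eta$ apart, so they belong to all the sets $W_i$ involved. The cocycle identity then shows that the relation is symmetric and transitive. For the same reason the condition $x\in\overline W_i$ may be replaced by $x\in W_i$. Thus the identifications are analytic diffeomorphisms between open sets.

The quotient $\mathcal N$ is therefore a Hausdorff analytic manifold, with open embeddings $q_i\colon V_i\times I\to\mathcal N$. The coordinate $\eps$ is a submersion on $\mathcal N$ whose zero fibre is $V$. By (G2) there is an analytic retraction $r$ of a neighbourhood of this fibre onto $V$. Put
\[
\alpha_i(x,\eps)=(r(q_i(x,\eps)),\eps).
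\]
Then $\alpha_i\in\G(V_i)$. Since $q_j=q_i\gamma_{ij}$ near $(V_i\cap V_j)\times\{0\}$, we have $\alpha_j=\alpha_i\gamma_{ij}$ over $V_i\cap V_j$. Extend $\alpha_i$ to $U_i\cap V$ by setting $\alpha_i=\alpha_j\gamma_{ji}$ over $U_i\cap V_j$. By the cocycle identity this is consistent, and $\gamma_{ij}=\alpha_i^{-1}\alpha_j$ over $U_i\cap U_j\cap V$.
\end{proof}

\end{document}
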